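\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tA}{\widetilde{\A}}
\newcommand{\tM}{\widetilde{\M}}
\newcommand{\tX}{\widetilde{\X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
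\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}

\title{Hilbert Schemes of Gorenstein Fano Threefolds of Low Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every anticanonically embedded Fano threefold of degree at most $12$ with canonical Gorenstein singularities, we determine which irreducible components of the Hilbert scheme contain it. This was previously known for toric threefolds. Up to degree $14$ we list all components containing such a threefold and decide which of the threefolds are smoothable. In particular, every Gorenstein toric Fano threefold of degree at most $14$ is smoothable, and this bound is sharp.
\end{abstract}
\maketitle

\noindent Keywords: Fano threefolds, Hilbert schemes, canonical curves, scrolls, toric degenerations

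\noindent MSC: 14J45, 14C05, 14D15, 14M25

\section{Introduction}
Let $X$ be a complex Fano threefold with canonical Gorenstein singularities and $-K_X$ very ample. If $d=(-K_X)^3=2g-2$, then $X\subset\PP^{g+1}$, with Hilbert polynomial depending only on $d$. Write $\hilb_d$ for the corresponding Hilbert scheme and $\F_d\subset\hilb_d$ for the set of all such $X$. This set is open, by \cite{Elk} and the vanishing of $H^1(\CO_X)$.
\begin{prob}
Given $X\in\F_d$, find the irreducible components of $\hilb_d$ passing through $X$.
\end{prob}
Christophersen and Ilten \cite{CI} solved this for toric $X$ of degree at most twelve, case by case and with the help of a computer. They left open whether $\F_{10}$ and $\F_{12}$ have components other than the ones they found. We solve the problem for \emph{every} $X$ of degree at most twelve. We also find all components, and decide smoothability, in degree fourteen. No computer calculation is used. Embedded components are not counted as irreducible components.

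\subsection{Irreducible Components}\label{ss:irred}
As in \cite{PCS}, call $X$ \emph{trigonal} if its ideal is not generated by quadrics. Let $g\geq6$ and put $e=g-2$. By \cite[Theorem 1.6]{PCS}, the quadrics through a trigonal $X$ cut out a fourfold $W$ of one of two kinds:
\begin{itemize}
\item a scroll of type $(d_1,\ldots,d_4)$ with $\sum d_i=e$, where $X$ is given by a section $f$ of $3H-(e-2)F$ on $\PP(\bigoplus\CO_{\PP^1}(d_i))$; here $H$ is the hyperplane class and $F$ the fiber class;
\item the cone $\PP(1,1,1,2,2)$ over the Veronese surface, where $X$ is given by a quintic $f$.
\end{itemize}
We call this the \emph{type} of $X$. The types occurring for $d=10,12$ are those in Tables \ref{t:ten} and \ref{t:twelve}. For $d=14$ they are $(2,2,1,1)$, $(2,2,2,0)$, $(3,2,1,0)$ and $(4,2,0,0)$.

The fourfold $W$ is a cone over a smooth variety $W_0$, with vertex $\Lambda$ empty, a point, or a line. Expand
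\[
f=c+v+w
\]
into its parts of degree $0$, $1$, $2$ in the coordinates of $\Lambda$. For $p\in\Lambda$, the values $v(p)$ and $w(p)$ are sections of $2H-(e-2)F$ and $H-(e-2)F$ on $W_0$. In the Veronese case they are a cubic and a linear form on $\PP^2$. Let $\rk w$ be the dimension of the span of all $w(p)$. If $\Lambda$ is a line, then $w\neq0$. Otherwise $X$ would have embedding dimension $g+1$ along $\Lambda$, whereas it has hypersurface singularities outside a finite set \cite{Reid}.

Table \ref{t:comp} names the components, extending the notation of \cite{CI}. Subscripts are dimensions, and $V_d$ is a smooth prime Fano threefold of degree $d$. The entries without a dagger are the families of smooth Fano threefolds with very ample $-K$ \cite{IP}. Their dimensions are $g^2+3g+22-b_2+\frac12b_3$ by \cite[Proposition 3.1]{CI}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|}
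\hline
$d$&Component&General member\\ \hline
10&$B_{85}$&$V_{10}$\\
&$B_{84}$&type $(1,1,1,1)$\\
&$B_{84}^\dagger$&type $(2,2,0,0)$\\
&$B_{88}^\dagger$&Veronese type\\ \hline
12&$B_{98}$&$V_{12}$\\
&$B_{99}$&quadric section of $\PP^2\times\PP^2$\\
&$B_{97}$&quadric section of the cone over $\PP^1\times\PP^1\times\PP^1$\\
&$B_{96}$&type $(2,1,1,1)$\\
&$B_{99}^\dagger$&type $(4,1,0,0)$\\ \hline
14&$B_{114}$&$V_{14}$\\
&$B_{113}$&intersection of divisors $(0,2)$ and $(1,2)$ in $\PP^1\times\PP^4$\\
&$B_{117}$&quadric section of the cone over $\mathrm{Bl}_{\mathrm{pt}}\PP^3\subset\PP^8$\\
&$B_{110}$&type $(2,2,1,1)$\\
&$B_{113}^\dagger$&type $(3,2,1,0)$\\ \hline
\end{tabular}
\smallskip
\caption{The components in degrees $10$, $12$ and $14$.}\label{t:comp}
\end{table}

\subsection{Main Result}
Call a projective variety \emph{extendable} if it is a hyperplane section of a variety which is not a cone.

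\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item For $d=4,6,8$ the set $\F_d$ is irreducible. For $d=10,12,14$ the irreducible components of $\hilb_d$ meeting $\F_d$ are exactly those of Table \ref{t:comp}.
\item For $d=10,12$, a threefold $X\in\F_d$ lies on a given component if and only if that component is listed for $X$ in Table \ref{t:ten} or \ref{t:twelve} and the condition next to it holds.
\item A threefold $X\in\F_{14}$ is smoothable unless it has a singularity isomorphic to the vertex of the anticanonical cone over the Hirzebruch surface $\mathbb F_1$. In that case it lies on $B_{113}^\dagger$ only, and is not smoothable.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|}
\hline
$X$&Component&Condition\\ \hline
not trigonal&$B_{85}$&always\\ \hline
$(1,1,1,1)$&$B_{84}$&always\\ \hline
$(2,1,1,0)$&$B_{85}$&always\\
&$B_{84}$&$w=0$\\ \hline
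$(2,2,0,0)$ or $(3,1,0,0)$&$B_{84}^\dagger$&always\\
&$B_{85}$&$\rk w=1$\\
&$B_{84}$&$w(p)=0$ for some $p\in\Lambda$\\ \hline
Veronese&$B_{88}^\dagger$&always\\
&$B_{85}$&$\rk w=1$\\ \hline
\end{tabular}
\smallskip
\caption{Degree ten.}\label{t:ten}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|p{7.2cm}|}
\hline
$X$&Component&Condition\\ \hline
quadric section of a&$B_{98}$&$Y$ is a cone and $X$ meets its vertex\\
sextic del Pezzo fourfold $Y$&$B_{99}$&$Y$ is not a cone over a non-extendable threefold\\
&$B_{97}$&$Y$ is a cone over a surface or over a non-extendable threefold\\ \hline
any other non-trigonal $X$&$B_{98}$&always\\ \hline
$(2,1,1,1)$&$B_{96}$&always\\ \hline
$(2,2,1,0)$&$B_{98}$&always\\
&$B_{96}$&$v=yr$\\ \hline
$(3,1,1,0)$&$B_{97}$&always\\
&$B_{98}$&$w=0$\\
&$B_{96}$&$w=0$ and $v=yr$\\ \hline
$(3,2,0,0)$ or $(4,1,0,0)$,&$B_{99}$&always\\
with $\rk w=1$, so that&$B_{99}^\dagger$&the type is $(4,1,0,0)$\\
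$w=xq$ for a quadratic&$B_{97}$&$x$ divides $v(p)$ for all $p\in\Lambda$\\
form $q$ on $\Lambda$&$B_{98}$&$x$ divides $v(p)$ for some root $p$ of $q$\\
&$B_{96}$&$q$ has a double root $p$ and $v(p)=\lambda(y^2+xr)$\\ \hline
$(4,1,0,0)$ with $\rk w=2$&$B_{99}^\dagger$&always\\ \hline
\end{tabular}
\smallskip
\caption{Degree twelve. The base of a cone is understood not to be a cone itself. The letters $\lambda,r,y,x$ stand for some sections of $F$, $H-F$, $H-2F$, $H-3F$ on $W_0$.}\label{t:twelve}
\end{table}

\begin{cor}\label{cor:toric}
Every Gorenstein toric Fano threefold of degree at most $14$ is smoothable. There is one of degree $16$ which is not.
\end{cor}

The cases $d\leq8$ are immediate. For $d=4,6$ the threefold is a complete intersection. For $d=8$ it is a complete intersection, or is given by the Pfaffians of a $5\times5$ matrix with a zero entry of degree $0$ \cite{BE}. Perturbing that entry gives a complete intersection. For larger $d$ the proof has three steps.
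\begin{enumerate}
\item We regard $X$ as a graded map from $\Aff^2$ to the space of extensions of its curve section. To deal with trigonal threefolds, we blow up the trigonal locus in the Hilbert scheme of curves (\S\ref{sec:methods}).
\item After this blowup the space of extensions is smooth in genus six (\S\ref{sec:ten}). In genus seven it is given, at the points that matter, by the minors of a generic $2\times3$ matrix (\S\ref{sec:twelve}).
\item Limits of smooth trigonal threefolds, and the smoothings in degree fourteen (\S\ref{sec:fourteen}), are found by explicit calculations on scrolls.
\end{enumerate}

\subsection{Toric Degenerations and Earlier Work}
Specialized to toric $X$, Theorem \ref{main} answers the question settled by the main theorem of \cite{CI}. It also shows that the further components reported there at the starred entries of the degree twelve table can only be embedded ones. Corti, Hacking and Petracci \cite{CHP} have since given a sufficient condition for a Gorenstein toric Fano threefold to be smoothable. Petracci \cite{Pet} has given many that are not. Our example in degree $16$ rests on a local obstruction due to Altmann \cite{Alt}.

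Outside the toric case, Namikawa \cite{Nam} proved that Fano threefolds with terminal Gorenstein singularities are smoothable, and we use this. Mukai \cite{Muk3} treated Gorenstein Fano threefolds whose anticanonical system has no movable decomposition. The trigonal ones were classified in \cite{PCS}.

Studying a variety through the negative weight deformations of a cone over a linear section goes back to Pinkham \cite{Pin}. For canonical curves see \cite{CLM,CDS}, and for an application to components of a moduli space of surfaces see \cite{CLP}. The rolling factors format is due to Dicks and Reid. Its use for extensions of canonical curves, including the obstructions we meet on scrolls, is developed by Stevens \cite{Ste}.

\section{Deformation Theory Methods}\label{sec:methods}
From now on $6\leq g\leq8$. Local statements about spaces of curves refer to the \'etale topology. We write $I_Z$ and $R_Z$ for the ideal and homogeneous coordinate ring of a projective scheme $Z$.

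\subsection{Extensions of Canonical Curves}
Fix $\Pi=\{z_1=z_2=0\}\subset\PP^{g+1}$, with coordinate ring $\CC[\mathbf x]$. Let $\M$ be the Hilbert scheme of smooth canonical curves in $\Pi$. It is smooth and irreducible of dimension $g^2+3g-4$.

Let $D=\bigoplus_{k\geq0}D_k$ be a graded algebra. An \emph{extension} over $D$ is a homogeneous ideal in $D[\mathbf x]$ with flat quotient, which reduces modulo $D_{>0}$ to the ideal of a family of canonical curves. Locally on $\M$, fix generators of $I_C$ and a monomial basis of $R_C$ in low degrees. Each generator has a unique lift to a given extension whose new terms involve only basis monomials. Flatness is a system of homogeneous equations in the coefficients of these terms. Hence extensions are represented by a graded $\CO_\M$-algebra $\A$. Its minimal generators of degree $k$ at $C$ are dual to
\[
\Hom(I_C,R_C)_{-k}=H^0(\N_C(-k)).
\]
Translations of the coordinates $\mathbf x$ account for $g$ generators of degree one.

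A point of $\Spec\A$ is a graded map $\A\to\CC[z]$, that is, a surface in $\PP^g$ with a given canonical curve as hyperplane section. Likewise, the graded maps $\A\to\CC[z_1,z_2]$ form the open subscheme $\X\subset\hilb_d$ of arithmetically Gorenstein threefolds meeting $\Pi$ in a point of $\M$. Every $X\in\F_d$ belongs to $\X$ after a general change of coordinates, which we always make. The values of the resulting map $\Aff^2\to\Spec\A$ are the hyperplane sections of $X$ containing $C=X\cap\Pi$.

\begin{lemma}\label{l:free}
Suppose that near some curve, $\A$ is generated by $n_1$ elements of degree one and $n_2$ of degree two, where $(n_1,n_2)=(16,1),(16,0),(15,0)$ for $g=6,7,8$ respectively. Then $\A$ is a polynomial algebra there, and all threefolds over these curves lie on the component of $V_{2g-2}$.
\end{lemma}
\begin{proof}
Over this neighborhood $\X$ is closed in an affine space bundle of total dimension $\dim\M+2n_1+3n_2=85,98,114$. The component of $V_{2g-2}$ has this dimension, and it dominates $\M$ by \cite{Muk1,Muk2}. So $\X$ is the whole bundle, and the generators satisfy no relation.
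\end{proof}

\subsection{Scrolls and Rolling Factors}\label{ss:scroll}
Let $Z=\PP(E_0)$ be a smooth scroll. Put
\[
H^0(F)=\langle a,b\rangle,\qquad V=H^0(H-F),\qquad U=H^0(H-2F).
\]
The ideal of $Z$ is generated by the minors of the multiplication matrix $M\colon H^0(F)\otimes V\to H^0(H)$. We regard its rows $M_a,M_b$ as linear forms with values in $V^*$. The kernel of $M$ consists of the elements $\kappa(y)=a\otimes by-b\otimes ay$, $y\in U$. The determinantal description gives an exact sequence
\begin{equation}\label{e:normal}
0\to\CO(2F)\to V^*\otimes\CO(H+F)\to\N_Z\to0.
\end{equation}

Perturb the entries of $M$ by elements of $D_1$. Up to translations, the perturbation is the linear map
\[
u\colon U\to D_1,\qquad u(y)=M(\kappa(y)).
\]
On the perturbed scroll, viewed as a bundle over $\PP^1$, we have $M_a=a\xi$ and $M_b=b\xi$ for a $V^*$-valued section $\xi$ of $H-F$. Thus the elements of $V$ remain sections of $H-F$, and they satisfy
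\begin{equation}\label{e:u}
a\cdot(by)-b\cdot(ay)=u(y).
\end{equation}
For $D=\CC[z_1,z_2]$ the scroll is $\PP(E)$, where $E$ is the extension of $E_0$ by $\CO z_1\oplus\CO z_2$ with class $u$. The bundle $E$ has $2-\rk u$ trivial summands. A section $y\in U$ extends to $\PP(E)$ if and only if $u(y)=0$.

Now let $\T\subset\M$ be the locus of trigonal curves and plane quintics. For $C\in\T$ the quadrics cut out a smooth scroll or Veronese surface $S$ of degree $e$, whose syzygies are generated by linear ones. Give $\T$ the scheme structure defined by the condition that these syzygies lift. Then $\T$ parametrizes pairs $C\subset S$. It is smooth, because $H^1(\N_S)=H^1(\CO_S(C))=0$. Its codimension is $g-4$ at trigonal curves and $3$ at plane quintics.

Consider an extension whose underlying family of curves lies in $\T$. Its quadrics define a flat extension of $S$. Indeed, if we lift a linear syzygy, the error is a cubic in the ideal which vanishes modulo $D_{>0}$, hence a $D_1$-combination of the quadrics. If $S$ is a scroll, then $H^1(2F-kH)=0$ for $k\geq0$, so by \eqref{e:normal} this extension of $S$ comes from perturbing $M$. The Veronese surface has only trivial extensions.

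The module $I_C/I_S$ is a twist of the canonical module $\omega$ of $R_S$, and $\Ext^1(\omega,\omega)=0$. So its extension is the relative canonical module. On a scroll this says that the cubics are $a^{e-2-i}b^if$ for a section $f$ of $3H-(e-2)F$. In the Veronese case they are the products of a quintic $f$ with the coordinates of $\PP^2$.

Thus $\A$ is generated at $C$ by the translations, by $u$, and by $v\in H^0(-K_S)\cong\CC^9$ in degree one, and by $w\in H^0(-K_S-H)$ in degree two. Counting parameters, the trigonal threefolds with a given bundle $E$ form an irreducible family of dimension
\begin{equation}\label{e:dim}
(g+2)^2-4-h^0(\End E)+h^0(\Sym^3E(2-e)).
\end{equation}

\subsection{Leaving the Trigonal Locus}
Let $\tM$ be the blowup of $\M$ along $\T$. Let $\cP$ be the exceptional divisor, with local equation $\eps$. Let $\tA$ be the pullback of $\A$ modulo $\eps$-torsion, and $\tX$ the scheme of graded maps $\tA\to\CC[z_1,z_2]$. The map $\tX\to\X$ is proper, and is an isomorphism over non-trigonal threefolds. So if the general member of a component $B$ is not trigonal, then $X\in B$ if and only if $X$ lifts to the strict transform of $B$ in $\tX$. Lemma \ref{l:free} holds for $\tA$, with the same proof.

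\begin{lemma}\label{l:key}
Over a trigonal curve, the fiber of $\cP$ is the space of lines $\CC t\subset U^*$. Every graded map $\tA/(\eps)\to D$ with $D_0$ Artinian local has the following properties.
\begin{enumerate}
\item $t\wedge u=0$.
\item Suppose $u=0$. Let $x$ be the image of $w$ under a $D_0$-linear map $D_2\to D_0$, and assume $x$ is nonzero on the closed fiber. Then $t$ vanishes on $x\cdot H^0((e-4)F)$.
\end{enumerate}
Over a plane quintic, the fiber of $\cP$ is a plane of traceless $3\times3$ matrices $\gamma$ of linear forms in the coordinates $\xi$ of $\PP^2$. If $D_0=\CC$ and $x$ is as in (2), then $\gamma$ is proportional to the traceless part of $\xi x^{\mathsf T}$.
\end{lemma}
\begin{proof}
Suppose $S$ is a scroll. Modulo $\eps$, the quadrics of the universal extension are the minors of a matrix $M$. Lift $M$ to $\tA$. The quadrics are then the components of $M_a\wedge M_b-\eps\psi$, for a quadric $\psi$ with values in $\bigwedge^2V^*$. For $\lambda=a,b$, the components of $\eps M_\lambda\wedge\psi$ lie in the ideal. By flatness so do those of $M_\lambda\wedge\psi$.

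Reduce modulo $\eps$ and the quadrics. We get $\lambda\,\xi\wedge\psi=\gamma_\lambda f$, where $\gamma_\lambda\in\bigwedge^3V^*\otimes H^0((e-2)F)$ has coefficients of degree zero. Comparing the two values of $\lambda$ gives $\gamma_\lambda=\lambda\gamma$ and
\begin{equation}\label{e:key}
\xi\wedge\psi=\gamma f.
\end{equation}
The relations $M_\lambda\wedge M_a\wedge M_b=0$ are the linear syzygies of $S$. So $\eps\gamma$ is the first order part of the equations of $\T$, and $\gamma$ depends linearly and injectively on the normal vector to $\T$.

Since $f$ is not a zero divisor, $\xi\wedge\gamma=0$. On $S=\PP(E_0)$ we have the sequence
\[
0\to U\otimes\CO(-1)\xrightarrow{\kappa}V\otimes\CO\to E_0(-1)\to0
\]
over $\PP^1$. Let $\delta$ be the $2$-form on $V$ pulled back from the determinant of $E_0(-1)$. It vanishes nowhere on $\PP^1$ and has degree $e-2$ in $a,b$. Restricted to $S$, the equation $\xi\wedge\gamma=0$ says that $\delta$ divides $\gamma$. Hence the contraction of $\gamma$ with $\kappa(y)$ is $t(y)\delta$, where $t\in U^*$ is independent of $a,b$ for degree reasons. Moreover $t$ determines $\gamma$. As $\dim U=g-4$, this identifies the fiber of $\cP$. Contracting $\xi\wedge\gamma=0$ with $\kappa(y)$ and $\kappa(y')$ gives $u(y)t(y')=u(y')t(y)$, which is (1).

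In the situation of (2), the part of \eqref{e:key} with coefficients in $D_2$ gives $\xi\wedge\psi'=\gamma x$, for a constant $2$-form $\psi'$. The elements of $V$ vanishing on the divisor $x=0$ form the subspace $K=xH^0((e-3)F)$, of codimension two. Restricting to this divisor gives $K^\perp\wedge\psi'=0$, so $\psi'\in\bigwedge^2K^\perp$. For $y\in xH^0((e-4)F)$, contraction with $\kappa(y)$ therefore kills both $\psi'$ and $\xi$. So it kills $\gamma$, and $t(y)=0$.

For the Veronese surface, $M=\xi\xi^{\mathsf T}$ is symmetric and the quadrics are $\operatorname{adj}M-\eps\psi$. The linear syzygies are the traceless part of $M\operatorname{adj}M$. The same argument shows that the traceless part of $\xi\xi^{\mathsf T}\psi'$ is $\gamma x$, for a constant symmetric matrix $\psi'$. On the line $x=0$ the matrix $\xi\xi^{\mathsf T}\psi'$ is scalar and of rank at most one, hence zero. Thus $\psi'$ is a nonzero multiple of $xx^{\mathsf T}$, and the claim follows.
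\end{proof}

Let $g=6,7$ and let $S$ be a scroll. For $x\neq0$, the space $xH^0((e-4)F)$ is a hyperplane in $U$, and it determines $x$ up to a scalar. Let $t_x$ be its equation. Apply the lemma to $D=\CC[z]/(z^2)$ with $\deg z=1,2$, and to $D=\CC[z_1,z_2]$. We obtain:

\begin{cor}\label{c:gens}
Let $g=6,7$. Along $\cP$, the algebra $\tA$ is generated by $g+10$ elements of degree one and one of degree two. At a point $(C,t)$, the latter is redundant unless $t$ is some $t_x$. If $\Lambda$ is a line and $X$ lifts to $\tX$, then $\rk w=1$.
\end{cor}

\section{Threefolds Cut Out by Quadrics}
We use the following classification. Cases (a) and (b) are in \cite[\S6]{Sch}, with \cite{HW} for the surfaces. Case (c) is \cite{Muk1,Muk2}, and cases (d) and (e) are \cite{IM}.

\begin{prop}\label{p:curves}
Every $C\in\M\setminus\T$ is one of the following:
\begin{enumerate}
\item[(a)] a quadric section of a surface $S$ of degree $g-1$, which is a del Pezzo surface with at most Du Val singularities or a cone over an elliptic normal curve;
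\item[(b)] for $g=7,8$, an intersection of divisors $2H-F$ and $2H-(g-6)F$ on a smooth three-dimensional scroll $Z$ of degree $g-3$;
\item[(c)] a transverse linear section of $OG(5,10)$ for $g=7$, or of $G(2,6)$ for $g=8$;
\item[(d)] for $g=8$, a curve without a $g^1_4$ which is an intersection of divisors $(1,1)$, $(1,2)$, $(2,1)$ in $\PP^2\times\PP^2$;
\item[(e)] for $g=8$, a curve without a $g^1_4$ which is defined in $\PP(1,1,1,2,2)$ by the Pfaffians of a skew $5\times5$ matrix with three entries of degree $1$, six of degree $2$, and one of degree $3$. Two Pfaffians are cubic, three are quartic, and $K_C=\CO(2)$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{l:quadric}
In case (a), every extension of $C$ with $D_0=\CC$ is a quadric section of a unique extension of $S$. If $C$ is a general curve section of $X\in\F_d$, then $S$ is not a cone.
\end{lemma}
\begin{proof}
Lift the quadrics and syzygies of $S$ one degree of $D$ at a time. Since $I_C/I_S\cong R_S(-2)$, the obstruction in degree $k\geq1$ lies in $T^2(R_S)_{-k-2}$, and the lift is unique. For $g=6$ we have $T^2(R_S)=0$, as for every reduced Gorenstein ring of codimension three \cite{Her}. For $g=7,8$, the syzygies of $S$ are generated in degree three and the matrix of second syzygies is linear. A nonzero element of $T^2(R_S)$ of degree at most $-3$ would give a zero row of this matrix, in a suitable basis. This is impossible, because the minimal resolution is self-dual.

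So $X$ is a quadric section of a fourfold $Y$. If the general surface section of $Y$ were an elliptic cone, then $Y$ would have embedding dimension $g+1$ along a surface. Then $X$ would have non-hypersurface singularities along a curve.
\end{proof}

\begin{lemma}\label{l:tetra}
In case (b), $H^0(\N_Z|_C(-1))$ is spanned by the $2(g-3)$ perturbations of the entries of $M$, and $H^0(\N_Z|_C(-2))=0$.
\end{lemma}
\begin{proof}
By \eqref{e:normal} and Serre duality, it suffices to show that
\[
V\otimes H^0(C,kH-F)\to H^0(C,(k+1)H-2F)
\]
is onto for $k=1,2$. The corresponding map on $Z$ is onto. The Koszul complex of $C$ in $Z$ gives $H^1(\mathcal I_{C/Z}((k+1)H-2F))=0$.
\end{proof}

\begin{prop}\label{p:general}
The hypothesis of Lemma \ref{l:free} holds in cases (c), (d), (e), and in case (b) with $g=7$.
\end{prop}
\begin{proof}
Since $I_C$ is generated by quadrics, we must show that $h^0(\N_C(-1))\leq23-g$ and $h^0(\N_C(-2))=0$.

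(b) Lemma \ref{l:tetra} gives the bounds $8+2h^0(K_C-F)=16$ and $0$.

(c) The normal bundles of $OG(5,10)$ and $G(2,6)$ are $\mathcal U(2)$ and $\bigwedge^2\Q(1)$, where $\mathcal U$ and $\Q$ are the tautological sub- and quotient bundles. By Bott's theorem their twists have no intermediate cohomology. So their sections surject onto those of the restrictions to $C$. The twists by $-1$ have $16$ and $15$ sections, and the twists by $-2$ have none.

(d) Let $\Q=T_{\PP^2}(-1)$. The Segre variety has normal bundle $(\Q\boxtimes\Q)(1)$. The bundles $\Q(-1)$ and $\Q(-3)$ are acyclic, $\Q(-2)$ has only $H^1$, and lower twists have only $H^2$. The Koszul complex therefore gives $h^0(\Q\boxtimes\Q|_C)=9$, and no sections after a negative twist. The normal bundle of $C$ in $\PP^8$ is $\N_C\oplus\CO_C(1)$. Thus $h^0(\N_C(-1))+1\leq9+1+3+3$, and $h^0(\N_C(-2))=0$.

(e) Let $L$ be the restriction to $C$ of the weighted $\CO(1)$, and put $R_k=H^0(L^k)$. As there is no $g^1_4$, the bundle $L$ is base point free and maps $C$ birationally onto a plane septic. Deformations of $C$ within $\PP(1,1,1,2,2)$ come from perturbing the skew matrix \cite{BE}. They contribute at most $6+3$ to $h^0(\N_C(-1))$, and nothing to $h^0(\N_C(-2))$. The normal bundle of the Veronese cone restricts to $\Sym^2\Q\otimes K_C$. So it suffices to prove $h^0(\Sym^2\Q|_C)=6$. This also forces $h^0(\Sym^2\Q\otimes K_C^{-1})=0$, because $h^0(K_C)>6$.

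Use the sequence $0\to R_1^*\otimes L^{-1}\to\Sym^2R_1^*\otimes\CO_C\to\Sym^2\Q|_C\to0$. By Serre duality, we need the surjectivity of
\[
\Sym^2R_1\otimes R_2\to R_1\otimes R_3,\qquad ll'\otimes h\mapsto l\otimes l'h+l'\otimes lh.
\]
A functional killing the image gives a trilinear form on $R_1\times R_1\times R_2$, alternating in its first two arguments. It vanishes when the third argument is in $R_1^2$, since a tensor which is alternating in the first two slots and symmetric in the second and third is zero.

The two cubic Pfaffians give a pencil in $R_1\otimes(R_2/R_1^2)$. We claim that all its nonzero members have rank two. There is no cubic relation in $R_1$ alone. A member of rank one would give a relation $ly=l_1l_2l_3$, with $y\notin R_1^2$ and each $l_i$ independent of $l$. One of the pencils $\langle l,l_i\rangle$ would then have at least three base points, giving a $g^1_4$. This proves the claim.

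In suitable bases the pencil is therefore spanned by $x_0y_1-x_1y_0$ and $x_1y_1-x_2y_0$. Our functional becomes a pair of alternating forms $\phi_0,\phi_1$ on $R_1$ with
\[
\phi_1(\cdot,x_0)=\phi_0(\cdot,x_1),\qquad\phi_1(\cdot,x_1)=\phi_0(\cdot,x_2).
\]
Evaluating on $x_0,x_1,x_2$ gives $\phi_0=\phi_1=0$.
\end{proof}

\section{Fano Threefolds of Degree Ten}\label{sec:ten}
\begin{thm}\label{th:ten}
The components of $\hilb_{10}$ through $X\in\F_{10}$ are those given by Table \ref{t:ten}.
\end{thm}
\begin{proof}
If $X$ is not trigonal, then by Lemma \ref{l:quadric} and \cite{BE} it is a quadric section of a fourfold defined by the Pfaffians of a $5\times5$ matrix of linear forms. So $X\in B_{85}$, and every other component has trigonal general member.

\emph{The component $B_{85}$.} By Corollary \ref{c:gens} and Lemma \ref{l:free}, the algebra $\tA$ is polynomial along $\cP$. Hence $X\in B_{85}$ if and only if $X$ lifts to $\tX$, and every fiber of $\Spec\tA$ over $\cP$ is $\Aff^{17}$.

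By Lemma \ref{l:key}, the fiber over $(C,t_x)$ contains only two kinds of surfaces. Those with $u=0$ and $w\in\CC x$ form an irreducible family of dimension $16$. Those with $0\neq u\in\CC t_x$ form an irreducible family of dimension $6+1+10$, where $10=h^0(2H-2F)$ on the scroll of type $(2,1,1)$. Since $u=0$ is a single equation on the fiber, both families are contained in it. Every $t$ is some $t_x$ when $g=6$. So every $X$ with $\rk u=1$ lifts, and so does every $X$ with $u=0$ and $\rk w=1$. No other $X$ on a scroll does.

Over a plane quintic, the surfaces with $w=0$ form a family of dimension $16$. So every $\gamma$ is the traceless part of some $\xi x^{\mathsf T}$, and the fiber over it consists of all surfaces with $w\in\CC x$. Since the $\gamma$ form a plane, every $x$ occurs. Thus a threefold of Veronese type lifts exactly when $\rk w=1$.

\emph{The component $B_{84}$.} Let $E$ be an extension of $E_0$ with class $u$, as in \S\ref{ss:scroll}. All sections of $3H-2F$ and $2H-2F$ on $S$ extend to $\PP(E)$, because they are polynomials in $a$, $b$ and elements of $V$. Subtracting such extensions from $f$ leaves a leading term $w\in U\otimes\Sym^2\langle z_1,z_2\rangle$. A given $w$ occurs exactly when its image $u(w)$ in $H^1(\CO(-2))\otimes\Sym^3\langle z_1,z_2\rangle$ is zero. So the only condition on the data $(u,c,v,w)$ is
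\[
u_1w_1+u_2w_2=0,
\]
for linear forms $u_1,u_2$ and quadratic forms $w_1,w_2$ in $z_1,z_2$.

The type is $(1,1,1,1)$ when $u_1,u_2$ are independent, and then $w=l\cdot(u_2,-u_1)$ for a linear form $l$. In a limit with $u\neq0$, the form $l$ stays bounded. In a limit with $u=0$, the forms $w_1,w_2$ keep a common root. So in a limit with $\rk u<2$, the forms $u_i$ and $w_i$ all have a common root.

Conversely, suppose they do. If $\rk u=1$, then $w=l\cdot(u_2,-u_1)$ for some $l$, and we may perturb $u$. If $u=0$ and $w=l\cdot(l_2,-l_1)$, take $u=\eta(l_1,l_2)$ with $\eta\to0$, after perturbing the $l_i$ to be independent. This proves the conditions for $B_{84}$.

\emph{The remaining components.} The number $h^0(3H-2F)$ is the same for the types $(3,1,0,0)$ and $(2,2,0,0)$, so the first lies in the closure of the second. Together they form a closed subset of $\F_{10}$, and so does the Veronese type. By the above, the general members of these two subsets lie on neither $B_{84}$ nor $B_{85}$. So their closures are components, and no further component meets $\F_{10}$.
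\end{proof}

\section{Fano Threefolds of Degree Twelve}\label{sec:twelve}
In this section $g=7$ and $\dim\M=66$.

\subsection{The Component $B_{96}$}
Consider pairs $(E_0,[x])$ with $E_0$ of type $(3,2)$ or $(4,1)$ and $0\neq x\in H^0(E_0(-3))$. Evaluation at $x$ maps $H^1(\End E_0)$ onto $H^1(E_0(-3))$, since its cokernel as a map of sheaves is torsion. So these pairs are unobstructed. As $\chi(E_0(-3))=1$, it follows that the pairs $(C,[x])$ with $C$ trigonal form a smooth irreducible variety of dimension $63$, whose general member has $E_0$ of type $(3,2)$.

\begin{prop}\label{p:96}
A threefold $X\in\F_{12}$ lies on $B_{96}$ exactly in the cases listed in Table \ref{t:twelve}.
\end{prop}
\begin{proof}
On a scroll of type $(2,1,1,1)$, the system $|H-F|$ is birational onto $\PP^4$, and $H^0(3H-3F)=\Sym^3V$ has dimension $35$. Consider a family over $\CC[[\eta]]$ with generic fiber of this type and special fiber $X$ of another type. By Smith normal form we may choose a basis $y_0,y_1,y_2$ of $U$ and coordinates with
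\[
u(y_0)=0,\qquad u(y_i)=\eta^{k_i}z_i\quad(i=1,2),\qquad 0\leq k_1\leq k_2,\quad k_2>0.
\]

\emph{The vertex is a point.} Here $k_1=0$. The limit of $H^0(3H-3F)$ contains the image of $\Sym^3V$, which is the $30$-dimensional space $H^0(W_0,3H-3F)$. It also contains the $5$-dimensional space $z_2y_0V$. Hence it is their sum. Any nonzero section of $H-2F$ on $W_0$ can serve as $y_0$. So $X\in B_{96}$ if and only if $w=0$ and $v=yr$. For the type $(2,2,1,0)$, the condition $w=0$ is automatic.

\emph{The vertex is a line: necessity.} Here $k_1>0$ and $w\neq0$. The coordinates $z_i'=\eta^{k_i}z_i$ define a family $W'$ of scrolls whose special fiber also has type $(2,1,1,1)$. Choose $n$ so that $\eta^nf$ is regular on $W'$, with nonzero reduction $f'\in\Sym^3V$. Locally over $\PP^1$, write $f=\sum f_{ij}z_1^iz_2^j$, using two elements of $V$ as the other fiber coordinates. Then
\[
\eta^nf=\sum\eta^{n-ik_1-jk_2}f_{ij}\,(z_1')^i(z_2')^j.
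\]
Since $w\neq0$, we have $n\geq2k_1$. So $f'$ has no terms of index $(0,0)$ or $(1,0)$. In particular, it vanishes on the image of $S$, a cubic scroll in $\PP^4$. It cannot be singular along this scroll, whose secant lines fill $\PP^4$. So its term of index $(0,1)$ is nonzero, and $n\leq k_2$.

It follows that $f_{11}$ and $f_{02}$ vanish at $\eta=0$. Thus $w=xz_1^2$. Let $p\in\Lambda$ be the root of $z_1$. If $n<k_2$, then $v(p)=0$ and we are done. Otherwise
\begin{equation}\label{e:lead}
f'\equiv z_2'\,v(p)\pmod{(z_1',z_2')^2}.
\end{equation}

Next restrict $\eta^{2k_1}f$ to $z_2'=0$. It is regular, since otherwise its leading coefficient would be $(z_1')^3$ times a section of $-3F$. Its reduction is $(z_1')^2$ times an extension of $x$. So $ax$ and $bx$ extend to the threefold scroll $z_2'=0$. Hence, at $\eta=0$, we have $y_0=\lambda x$ and $y_2=\lambda'x$ for a basis $\lambda,\lambda'$ of $H^0(F)$.

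The ideal of the cubic scroll is generated by the quadrics $m_{ij}=(ay_i)(by_j)-(by_i)(ay_j)$. By \eqref{e:u}, $m_{ij}\equiv y_iu(y_j)-y_ju(y_i)$ modulo $(z_1',z_2')^2$. Write $f'=r_0m_{12}+r_1m_{02}+r_2m_{01}$ with $r_i\in V$. Then \eqref{e:lead} gives
\[
r_0y_2=r_2y_0,\qquad v(p)=r_0y_1+r_1y_0.
\]
The first equation shows that $r_0\in\lambda U$. As $U=\CC y_1+xH^0(F)$, we get $v(p)=\lambda(y^2+xr)$.

\emph{The vertex is a line: sufficiency.} The equations satisfying the condition form an irreducible family, so we may take a general one. It has type $(3,2,0,0)$. After choosing $a,b$ suitably and completing the square in $z_1$, it reads
\[
f=xz_1^2+y^2(az_2+bz_1)+z_2\,axr+c.
\]
Deform the scroll by $u(y)=\eta z_1$, $u(ax)=-\eta^2z_1$, $u(bx)=\eta^2z_2$. Let $\xi_0,\ldots,\xi_4$ be the basis $a^2x,abx,b^2x,ay,by$ of $V$, and put $G=\xi_0\xi_4^2-2\xi_1\xi_3\xi_4+\xi_2\xi_3^2$. By \eqref{e:u},
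\[
a^2G=\xi_0u(y)^2-2\xi_3u(ax)u(y)+\xi_3^2\bigl(a\,u(bx)-b\,u(ax)\bigr).
\]
So $\eta^{-2}G$ tends to $xz_1^2+y^2(az_2+bz_1)$. The section $z_2(ax+\eta y)r$ extends, because $u(ax+\eta y)=0$. Finally $c$ extends, being a cubic in $V$. Hence $X\in B_{96}$.
\end{proof}

\begin{lemma}\label{l:node}
Every threefold in $\X$ of type $(3,1,1,0)$ is a limit of non-trigonal threefolds.
\end{lemma}
\begin{proof}
The base locus of $|3H-3F|$ on $\PP(E)$ is the curve over the vertex. Along it a general $f$ is $xz^2+\cdots$. So the general divisor is smooth and contains this curve with normal bundle $\CO(-1)^2$. Its image has one node, and is smoothable by \cite{Nam}. The smoothing is not trigonal, by Proposition \ref{p:96}, since $w\neq0$.
\end{proof}

\subsection{A Determinantal Chart}
Remove from $\M$ the bielliptic curves, that is, the quadric sections of elliptic cones. They form a closed set disjoint from $\T$, and by Lemma \ref{l:quadric} we do not need them.

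Up to translations, the extensions of an elliptic normal sextic curve are represented by the cone of $2\times3$ matrices of rank at most one, with entries of degree one \cite{Pin,Mer}. A del Pezzo surface $S$ of degree six corresponds to a nonzero matrix in this cone. We may take it to have a coordinate $z_0$ of $\PP^6$ in the top left corner and zeros elsewhere. Perturbing this matrix, we find that the extensions of $S$ are represented by
\begin{equation}\label{e:dP}
\Aff^7\times\{sl_1=sl_2=0\}.
\end{equation}
Here $\Aff^7$ consists of the translations, and $s,l_1,l_2$ are variables of degree one. By Lemma \ref{l:quadric}, the fiber of $\A$ at $C=S\cap Q$ is obtained by adjoining the perturbations of $Q$. These are seven free variables of degree one and one of degree two.

Let $\Z\subset\tM$ be the subscheme defined by the annihilator of the locally cyclic module $\tA_2/\tA_1^2$. Outside $\cP$, its points are the curves $S\cap Q$, by Proposition \ref{p:general}.

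\begin{prop}\label{p:chart}
The scheme $\Z$ is smooth of codimension two, with local equations $\tau_1,\tau_2$. Near each of its points, $\tA$ has $17$ generators of degree one, among them $s,l_1,l_2$, and a generator $w'$ of degree two, such that $\Spec\tA$ is given by
\begin{equation}\label{e:det}
\rk\begin{pmatrix}\tau_1&\tau_2&s\\ l_1&l_2&w'\end{pmatrix}\leq1.
\end{equation}
This holds scheme-theoretically outside $\cP$ and set-theoretically along $\cP$. The entries have the following meaning for a surface $T$ in the fiber.
\begin{enumerate}
\item Over $C=S\cap Q$, the forms $s,l_1,l_2$ are those of \eqref{e:dP}, up to scaling $s$ and changing the basis $l_1,l_2$. If they vanish, $T$ lies on a cone over $S$. In that case $w'=0$ if and only if $T$ contains the vertex.
\item The points of $\Z\cap\cP$ are the $(C,t_x)$, and $\Z$ is transverse to $\cP$. Over such a point, $s=0$ defines the set of all surfaces with $u=0$ and $w\in\CC x$. For these, $l_1=l_2=0$ if and only if $x$ divides $v$. In that case $w'=0$ if and only if $w=0$.
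\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the equations.} Let $\CO$ be the local ring of $\tM$ at the point, and write $\tA=\CO[y_1,\ldots,y_{17},w]/J$. By Proposition \ref{p:general}, the generic fiber is a polynomial ring on $16$ linear forms. So there is a linear form $L\in\CO[y]$ with coprime coefficients such that $J\cap\CO[y]\subset(L)$. Suppose we know the following:
\begin{quote}
$(*)$ $\Z$ is smooth of codimension two, $L\in J$, and the coefficients of $L$ vanish on $\Z$.
\end{quote}
Write $L=\tau_1l_2-\tau_2l_1$. By the definition of $\Z$, the ideal $J$ contains elements $G_i=\tau_iw+Q_i(y)$. The element $\tau_1G_2-\tau_2G_1$ does not involve $w$, so it equals $-sL$ for a linear form $s$. Thus $\tau_1(G_2+sl_2)=\tau_2(G_1+sl_1)$. It follows that
\[
G_i=\tau_iw'-sl_i,\qquad w'=w+(\text{a quadratic form in }y).
\]
So $J$ contains the minors \eqref{e:det}. They generate its degree two part, since the $G_i$ can be used to remove $w$ from any element of that degree.

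\emph{Step 2: the case $C=S\cap Q$.} The space $\Hom(I_C,R_C)_{-2}$ is spanned by the map $\phi$ with $\phi(Q)=1$ and $\phi(I_S)=0$. An infinitesimal deformation of $C$ lies in $\Z$ exactly when $\phi$ extends. Suppose it does, and choose the nine quadrics lifting those of $S$ in $\ker\phi$. The linear syzygies of $S$ lift to the deformed curve, because its ideal is generated by quadrics. Applying $\phi$ shows that the lifts do not involve the tenth quadric. So $S$ deforms with $C$. The converse is clear. Therefore $\Z$ is the scheme of pairs $C\subset S$. Del Pezzo surfaces with Du Val singularities are unobstructed, so $\Z$ is smooth of dimension $46+18=64$.

We have $h^0(\N_C(-1))=17$ and $\chi(\N_C(-1))=6$. By cohomology and base change, $\A_1$ is the cokernel of a map $\CO^{11}\to\CO^{17}$ whose kernel at each curve is $H^0(\N_C^*(2))$. These kernels contain the rank ten bundle of quadrics in $I_C$. So the degree one part of $J$ has a single generator. Its coefficients vanish exactly on $\Z$, so it is $L$. This proves $(*)$.

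By Step 1, the quadratic relations of the fiber are $sl_1,sl_2$. Comparison with \eqref{e:dP} identifies $s,l_1,l_2$ and shows that they are independent. The minors therefore generate a prime ideal. It has the same generic fiber as $J$, so it equals $J$.

Let $T$ have $s=l_1=l_2=0$. It is cut out on the cone $\operatorname{Proj}R_S[z]$ by a quadric $q$. Suppose $T$ misses the vertex. Then $q$ is monic in $z$, so multiplication by $q$ is injective on $T^2(R_S[z])=T^2(R_S)[z]$. By the long exact sequence of cotangent cohomology,
\[
\Hom(I_S[z],R_S[z])\to\Hom(I_S[z],R_T)
\]
is onto. So every first order deformation of $T$ lies on a deformation of the cone, and has $\tau=0$. On the other hand, if $w'=0$ then \eqref{e:det} allows $\tau$ to vary freely. Hence $w'=0$ implies that $T$ contains the vertex. Each of these two conditions expresses $w$ as a quadratic form in the other coordinates, so they are equivalent.

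\emph{Step 3: surfaces over $(C,t_x)$.} By Corollary \ref{c:gens}, only points $(C,t_x)$ can lie in $\Z\cap\cP$. Fix such a point. Its fiber has $u\in\CC t_x$. For $0\neq u\in\CC t_x$ the section $x$ extends, so the threefold scroll has type $(3,1,1)$. Take any surface in $|3H-3F|$ through $C$ on this scroll. The cone over it is a limit of non-trigonal threefolds, by Lemma \ref{l:node}. So the surface lifts to $\Spec\tA$, necessarily over $(C,t_x)$, by Lemma \ref{l:key}(1).

On this scroll $h^0(2H-3F)=8$. So the part of the fiber with $u\neq0$ is irreducible of dimension $7+1+8=16$. Letting $u$ tend to zero, we see that its closure contains the $15$-dimensional family
\begin{equation}\label{e:fifteen}
u=0,\qquad v\in xH^0(H),\qquad w\in\CC x.
\end{equation}
In particular $w$ is not a function of the linear generators, and $(C,t_x)\in\Z$.

\emph{Step 4: condition $(*)$ at $(C,t_x)$.} Apply Lemma \ref{l:key}(2) with $D_0$ an Artinian quotient of $\CO_{\Z\cap\cP}$ and $D=D_0\oplus D_0w$. It shows that the inclusion $\Z\cap\cP\to\cP$ factors formally through the smooth $63$-dimensional variety of pairs $(C,[x])$. So $\Z\cap\cP$ has embedding dimension at most $63$, and $\Z$ at most $64$.

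By Step 2 and Proposition \ref{p:general}, the ring $\tA$ is a domain, and so $L\in J$. Suppose that $\Z\subset\cP$ near our point. Then $\Z$ has codimension at least three. So $w$ is a regular function on the Cohen--Macaulay scheme $\Spec\CO[y]/(L)$ outside codimension two, hence everywhere. This contradicts $(C,t_x)\in\Z$. Therefore $\Z$ has dimension $64$ there, and is smooth and transverse to $\cP$. The coefficients of $L$ vanish on $\Z\setminus\cP$, where $\A_1$ needs $17$ generators. So they vanish on $\Z$, and $(*)$ holds.

\emph{Step 5: conclusion at $(C,t_x)$.} The locus \eqref{e:det} agrees with $\Spec\tA$ where $\tau\neq0$. It does not contain $\{\tau=0\}$, by Step 2 applied at nearby points. Every component of a locus of the form \eqref{e:det} has codimension at most two. So no component lies in $\{\tau=0\}$, and the locus equals $\Spec\tA$ as a set.

The fiber is therefore $\{sl_1=sl_2=0\}\subset\Aff^{18}$. Over $\cP$ write $u=s_0t$, with $s_0$ a linear form. The part of the fiber with $s_0\neq0$ is nonempty of dimension $16$. Hence $\{s=0\}$ is the hyperplane $\{s_0=0\}$, the forms $s,l_1,l_2$ are independent, and $\{l_1=l_2=0\}$ is the closure of that part. By dimension, $\{s=0\}$ consists of all surfaces with $u=0$ and $w\in\CC x$. For the same reason, $\{s=l_1=l_2=0\}$ is the family \eqref{e:fifteen}.

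Finally, the points with $\eps=s_0=l_1=l_2=w'=0$ satisfy \eqref{e:det} for every $\tau$. If $\tau\neq0$, then $t$ is not of the form $t_x$, so these surfaces have $w=0$ by Lemma \ref{l:key}(2). By continuity the same holds for $\tau=0$. So on \eqref{e:fifteen}, $w'=0$ implies $w=0$. As in Step 2, the two conditions are equivalent.
\end{proof}

\subsection{The Components}
\begin{thm}\label{th:twelve}
The components of $\hilb_{12}$ through $X\in\F_{12}$ are those given by Table \ref{t:twelve}.
\end{thm}
\begin{proof}
If $X$ is neither trigonal nor a quadric section, it lies only on $B_{98}$, by Proposition \ref{p:general}.

In a chart \eqref{e:det}, a point of $\tX$ has constants $\tau_1,\tau_2$, linear forms $s,l_1,l_2$ in $z_1,z_2$, and a quadratic form $w'$. So $\tX$ is locally the union of
\[
\{\tau=s=0\},\qquad\{\tau=l_1=l_2=0\},\qquad\overline{\{\tau\neq0\}},
\]
of dimensions $99$, $97$ and $98$. The last is the strict transform of $B_{98}$. The first two sweep out irreducible families, since $\Z$ is irreducible. The general members of $B_{99}$ and $B_{97}$ are quadric sections, so these families are the strict transforms of $B_{99}$ and $B_{97}$.

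We claim that a point with $\tau=0$ lies on the third locus if and only if
\begin{equation}\label{e:root}
s,\ l_1,\ l_2,\ w'\ \text{have a common root in }\PP^1.
\end{equation}
If $\tau\neq0$, then $l_i=\tau_il$ and $w'=sl$ for a linear form $l$. So $s,w'$ have a common root, and so do $l_1,l_2,w'$. Both conditions are closed. At $\tau=0$ we have $s=0$ or $l_1=l_2=0$, and \eqref{e:root} follows.

Conversely, assume \eqref{e:root}. If $s\neq0$, then $w'=sl$, and we take $\tau=(\eta,0)$ and $l_i=\tau_il$. If $s=0$, then $l_i=\alpha_il$ and $w'=ll'$. We may perturb $\alpha$ to be nonzero, and then take $\tau=\eta\alpha$ and $s=\eta l'$. This proves the claim.

\emph{Quadric sections.} Let $X=Y\cap Q$. The fourfold $Y$ is given by the linear map $(s,l_1,l_2)$ from $\Aff^2$ to the union of the plane $\{s=0\}$ and the line $\{l_1=l_2=0\}$. Its vertex is the projectivized kernel. If the map is injective, its image is the plane. If it is zero, its image lies in both. If it has rank one, its image lies in exactly one of them. It lies in the plane precisely when the base of the cone $Y$ is extendable. This gives the conditions for $B_{97}$ and $B_{99}$. By Proposition \ref{p:chart}(1), condition \eqref{e:root} says that $X$ meets the vertex.

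\emph{Trigonal threefolds.} The component $B_{96}$ was dealt with in Proposition \ref{p:96}. The type $(2,1,1,1)$ has $\rk u=2$ and does not lift to $\tX$.

The type $(3,1,1,0)$ lifts, by Lemma \ref{l:node}, and only over $(C,t_x)$. There $s\neq0$, so $l_1=l_2=0$. Hence $X$ lies on $B_{97}$ and not on $B_{99}$. The root of $s$ is the hyperplane through the vertex, so \eqref{e:root} says $w=0$.

The type $(2,2,1,0)$ can only lift over a point $(C,t)$ outside $\Z$. So it lies on neither $B_{97}$ nor $B_{99}$. On the other hand, in a chart at $(C,t_x)$, the locus $\{\eps=0,\ \tau\neq0,\ u\neq0\}$ has dimension $97$. It injects into $B_{98}$ and consists of threefolds of type $(2,2,1,0)$. By \eqref{e:dim}, these form an irreducible family of dimension $81-4-18+38=97$. So they all lie on $B_{98}$.

Let $\Lambda$ be a line. If $\rk w=2$, then $X$ does not lift. If $w=xq$, then by Lemma \ref{l:key} and Proposition \ref{p:chart}(2) it has exactly one lift, lying over $(C,t_x)$, and there $s=0$. So $X\in B_{99}$. The same proposition translates $l_1=l_2=0$ and \eqref{e:root} into the stated conditions for $B_{97}$ and $B_{98}$.

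The threefolds lying on none of the four smoothing components are thus those of type $(4,1,0,0)$ with $\rk w=2$. This type is closed in $\F_{12}$, and it gives the last component $B_{99}^\dagger$.
\end{proof}

\begin{ex}
We compare with three toric cases computed in \cite[\S7]{CI}. Number 147467 has type $(2,2,1,0)$ with $v=yr$, so it lies on $B_{96}$ and $B_{98}$. Number 524375 has type $(3,2,0,0)$ with $v=0$ and $w=xz_1z_2$, so it lies on $B_{97}$, $B_{98}$ and $B_{99}$.

Number 5953 is a quadric section of a cone over a surface, with $w'=z_1z_2$. Put $s=\alpha z_1+\beta z_2$ and $l_i=\alpha_iz_1+\beta_iz_2$. Eliminating $\tau$ from \eqref{e:det} leaves $\alpha\alpha_i=\beta\beta_i=0$ for $i=1,2$. These are the four obstruction equations found there by computer.
\end{ex}

\section{Fano Threefolds of Degree Fourteen}\label{sec:fourteen}
If a flat limit in $\hilb_d$ contains a dense open subset of $X\in\F_d$, then it equals $X$, because the Hilbert polynomials agree. So limits may be computed in a single affine chart. Since smoothability is a closed condition, it suffices to smooth the general member of an irreducible family.

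\begin{prop}\label{p:14q}
Every non-trigonal $X\in\F_{14}$ is smoothable.
\end{prop}
\begin{proof}
Cases (c), (d) and (e) of Proposition \ref{p:curves} are covered by Proposition \ref{p:general}.

In case (a), Lemma \ref{l:quadric} shows that $X$ is a quadric section of a normal del Pezzo fourfold $Y$ of degree seven, which is not a cone over a curve. By \cite{Fuj}, the only normal del Pezzo variety of degree seven and dimension at least three which is not a cone is $\mathrm{Bl}_{\mathrm{pt}}\PP^3$. So $Y$ is a cone over this threefold or over a del Pezzo surface. Such a surface deforms to a hyperplane section of $\mathrm{Bl}_{\mathrm{pt}}\PP^3$. In both cases $Y$ is a limit of cones over $\mathrm{Bl}_{\mathrm{pt}}\PP^3$, and $X\in B_{117}$.

In case (b), lift the minors of the matrix $M$ of $Z$ to quadrics in $I_X$. By Lemma \ref{l:tetra}, their terms linear in $z_1,z_2$ come from a perturbation of $M$, and the remaining quadratic terms vanish. So $X$ lies on a five-dimensional scroll $W$, the image of $\PP(E)$, with $W\cap\Pi=Z$.

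For $j=1,2$ put $N_j=\bigoplus_kH^0(Z,kH+jF)$. The two equations of $C$ give maps $N_j(-2)\to I_C/I_Z$. Both modules have flat extensions over $R_W$, namely the analogous module on $\PP(E)$ and $I_X/I_W$. The obstructions to extending the maps lie in
\[
\Ext^1_{R_Z}(N_j(-2),I_C/I_Z)_{-k}\subset H^1\bigl(\mathcal I_{C/Z}((2-k)H-jF)\bigr),\qquad k\geq1.
\]
The inclusion holds because $I_C/I_Z$ has depth at least two. These groups vanish by the Koszul complex: we have $H^1(-kH+iF)=0$ for all $i$, and $H^2(K_Z+(1-k)H-jF)=0$ by Serre duality. By Nakayama's lemma, $X$ is cut out on $\PP(E)$ by divisors $2H-F$ and $2H-2F$.

If $\rk u=2$, then $W=\PP^1\times\PP^4$ and $X\in B_{113}$. If $\rk u=1$, then $E$ has type $(2,1,1,1,0)$. The general intersection is then smooth and contains the curve over the vertex with normal bundle $\CO(-1)^2$. Its image has one node, and is smoothable by \cite{Nam}.

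If $u=0$, write the section of $2H-2F$ as $c+v$, where $v=(v_1,v_2)\in U\otimes\langle z_1,z_2\rangle$ and $\dim U=2$. We may assume that $v_1,v_2$ are independent. As in the proof of Theorem \ref{th:ten}, the obstruction to extending this section is $u_1v_1+u_2v_2$, and the section of $2H-F$ is unobstructed. Taking $u=\eta(v_2,-v_1)$ shows that $X\in B_{113}$.
\end{proof}

For the type $(3,2,1,0)$, let $x,y,r,z$ be the fiber coordinates corresponding to the four summands. Then $w=0$ and
\[
v=\alpha xr+\beta y^2+\lambda xy+\mu x^2,
\]
where $\alpha,\beta\in\CC$, and $\lambda,\mu$ are forms of degrees $1,2$ in $a,b$.

\begin{prop}\label{p:14t}
A trigonal $X\in\F_{14}$ is smoothable unless it has type $(3,2,1,0)$ with $\alpha\beta\neq0$.
\end{prop}
\begin{proof}
\emph{Type $(2,2,1,1)$.} Let $x_1,x_2,r_1,r_2$ be the fiber coordinates. The base locus of $|3H-4F|$ is $x_1=x_2=0$. Along it, $f=x_1q_1(r)+x_2q_2(r)+\cdots$ with binary quadrics $q_1,q_2$. So the general member is smooth.

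\emph{Type $(2,2,2,0)$.} The coordinates of $\PP^9$ are $z$ and three vectors $\mathbf x_0,\mathbf x_1,\mathbf x_2\in\CC^3$, equal to $a^2\mathbf x,ab\mathbf x,b^2\mathbf x$ on the scroll. We have $f=\mathbf x^{\mathsf T}A\mathbf x$ for a symmetric matrix $A$ of linear forms, which we take to be general. Write $[\mathbf x]$ for the skew $3\times3$ matrix of the cross product with $\mathbf x$. Let $X_\eta$ be the locus where
\[
\begin{pmatrix}[\mathbf x_0]&[\mathbf x_1]+\eta A\\ {}[\mathbf x_1]-\eta A&[\mathbf x_2]\end{pmatrix}
\]
has rank two. For general $\eta$ this is a smooth linear section of $G(2,6)$.

Work in the chart where the first entry of $\mathbf x_0$ is $1$. There $X_\eta$ has six equations: the three entries of $\mathbf x_0^{\mathsf T}([\mathbf x_1]+\eta A)$, and three which determine $\mathbf x_2$. For $\eta\neq0$, the first may be replaced by $\mathbf x_0^{\mathsf T}A\mathbf x_0$. At $\eta=0$ the other five define the scroll. So $X_\eta$ tends to $X$.

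\emph{Type $(4,2,0,0)$.} In suitable coordinates a general $f$ is $xq+y^2z_1$, for a quadric $q$ on $\PP^9$. Define $X_\eta$ by
\[
\rk\begin{pmatrix}x_0&x_1&x_2+\eta z_1&y_0\\ x_1&x_2&x_3&y_1\\ x_2+\eta z_1&x_3&x_4&y_2\end{pmatrix}\leq1,\qquad y_0y_2-y_1^2+\eta q=0.
\]
For general $q$ and $\eta$ this is a smooth quadric section of the cone over $\mathrm{Bl}_{\mathrm{pt}}\PP^3$. In the chart $x_0=1$, the rank condition defines an affine space with coordinates $x_1,y_0,z_1,z_2$, which tends to the scroll. On it the last equation is $\eta(y_0^2z_1+q)$. So $X_\eta$ tends to $X$.

\emph{Type $(3,2,1,0)$ with $\alpha=0$.} Here $v$ is a quadratic form in $H^0(W_0,H-2F)=\langle ax,bx,y\rangle$. Deform $W_0$ to the type $(2,2,2)$. The sections of $H-2F$ and $3H-4F$ extend, as these bundles have no $H^1$. So $v$ and $c$ extend, and $X$ is a limit of threefolds of type $(2,2,2,0)$.

\emph{Type $(3,2,1,0)$ with $\beta=0$.} For general $f$, change $r$ so that $v=-xr$, and absorb all multiples of $xr$ into $z$. This gives $f=r(yr+\lambda y^2-xz)+c(x,y)$. After replacing $r$ by $r-\lambda y$ and choosing $a=-\lambda$, we have
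\[
f=(r+ay)(yr-xz)-yh_0+xh_1.
\]
Here $h_i$ is a form of bidegree $(i,2)$ in $(a,b)$ and $(\xi_0,\ldots,\xi_4)=(a^2x,abx,b^2x,ay,by)$, which we take to be general. For $\eta\neq0$, embed $\PP^1\times\PP^4$ in $\PP^9$ by
\[
\begin{pmatrix}a\xi\\ b\xi\end{pmatrix}=
\begin{pmatrix}x_0&x_1+\eta r_0&x_2+\eta r_1&y_0&y_1+\eta z\\ x_1&x_2&x_3&y_1&y_2\end{pmatrix}.
\]
Let $X_\eta\in B_{113}$ be defined on it by
\begin{align*}
\xi_0\xi_2-\xi_1^2+\eta(\xi_0\xi_4-\xi_1\xi_3)+\eta^2h_0&=0,\\
\xi_3(a\xi_2-b\xi_1)-\xi_4(a\xi_1-b\xi_0)+\eta^2h_1&=0.
\end{align*}
The chart $a=\xi_0=1$ has coordinates $b,y_0,r_0,r_1,z$. Divided by $\eta$, the first equation is
\[
r_1=(b+\eta r_0)r_0+\eta(y_0r_0-z)-\eta h_0.
\]
Using this, the second equation divided by $\eta^2$ becomes
\[
(r_0+y_0)(y_0r_0-z)-y_0h_0+h_1=0.
\]
So $X_\eta$ tends to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After Theorems \ref{th:ten} and \ref{th:twelve}, only $d=14$ remains. Let $X$ have type $(3,2,1,0)$ with $\alpha\beta\neq0$. We may assume $v=xr-y^2$. This divisor on $W_0$ is $\mathbb F_1$ in its anticanonical embedding. The tangent cone of $X$ at the vertex is a three-dimensional closed subscheme of the cone over this surface, so it equals that cone.

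By \cite[\S9]{Alt}, the versal base of this cone is $\Spec\CC[t]/(t^2)$. So all its deformations over reduced bases are trivial. Applied to the degeneration of $X$ to its tangent cone, this shows that the singularity of $X$ is isomorphic to the vertex of the cone. It also shows that every nearby threefold has such a singularity, so $X$ is not smoothable.

By Propositions \ref{p:14q} and \ref{p:14t}, all other members of $\F_{14}$ are smoothable, and hence have no such singularity. So the non-smoothable ones form an irreducible open set, nonempty by \cite{PCS}. Its closure is the component $B_{113}^\dagger$, of dimension $100-4-20+37=113$ by \eqref{e:dim}. The remaining components are the four families of smooth Fano threefolds of degree $14$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
For degree at most $12$ this is in \cite{CI}. Suppose $X$ is toric of degree $14$ and not smoothable. By Theorem \ref{main}, it has an isolated singular point of embedding dimension $9$ with integral tangent cone. This point corresponds to a vertex of the moment polytope, which we take as origin.

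The order of vanishing at the point is a valuation, so on monomials it is a linear function. The polytope has nine other lattice points, and the function equals $1$ on all of them, because the embedding dimension is $9$. So the polytope is a pyramid of height one and has no interior lattice point. This contradicts reflexivity.

For degree $16$, let $\Delta$ be the reflexive moment polygon of $\mathbb F_1$. The bipyramid over $\Delta\times\{0\}$ with apexes $(0,0,\pm1)$ is reflexive, of normalized volume $16$. At each apex its toric variety has the anticanonical cone over $\mathbb F_1$ as a singularity, so it is not smoothable by \cite{Alt}.
\end{proof}

\begin{remark}
In degree $14$ we have not determined every component through a given smoothable threefold. Nor have we described the embedded components of $\hilb_d$ at trigonal points. The first question would call for an analogue of Proposition \ref{p:chart} for quadric sections of del Pezzo surfaces of degree seven.
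\end{remark}

\end{document}
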